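# Partial regularity of almost minimizing $G$ chains in Hilbert space via a mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of De Pauw and Züst on partial regularity of almost mass minimizing rectifiable $G$ chains in a Hilbert space. Where the density ratios are nearly constant, the monotonicity identity shows that every linear function on the support almost equals its own mollification. Taylor's formula for the mollification then improves flatness. The proof uses no epiperimetric inequality, no Lipschitz or harmonic approximation, and no blow-up. It also gives the optimal Hölder exponent and needs a weaker hypothesis on $G$.

## 1. Introduction

Let $X$ be a separable real Hilbert space and $G$ a complete normed Abelian group. Let $\mathscr R_m(X;G)$ be the group of $m$-dimensional rectifiable $G$ chains of De Pauw and Hardt [DH]. Balls $B(a,r)$ are closed, and $\omega_m$ is the volume of the unit ball of $\mathbb R^m$.

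A chain $T\in\mathscr R_m(X;G)$ is *almost mass minimizing* in an open set $V\subset X\setminus\operatorname{spt}\partial T$ if there are $\Lambda\ge0$ and $\alpha,\delta>0$ such that
$$\mathbf M(T\llcorner B(a,r))\le(1+\Lambda r^\alpha)\,\mathbf M(T\llcorner B(a,r)+Z)\tag{1}$$
whenever $a\in V$, $0<r<\min\{\delta,\operatorname{dist}(a,\operatorname{spt}\partial T)\}$, and $Z\in\mathscr R_m(X;G)$ is a cycle supported in $B(a,r)$.

**Theorem 1.** *Assume $\inf\{\|g\|:g\in G,\ g\ne0\}>0$, and let $T$ be almost mass minimizing in $V$. Fix $0<\gamma<1$ with $\gamma\le\alpha/2$. Let $U$ be the relatively open set of points of $\operatorname{spt}T\cap V$ near which $\operatorname{spt}T$ is an embedded $m$-dimensional $C^{1,\gamma}$ submanifold of $X$. Then $U$ is dense in $\operatorname{spt}T\cap V$. If $\|g\|=1$ for all $g\neq0$, then $\mathcal H^m(\operatorname{spt}T\cap V\setminus U)=0$.*

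For $m=0$ the support is finite and there is nothing to prove, so we assume $m\ge1$.

### Previous results

De Pauw and Züst [DZ, Theorems 1.1 and 5.13] proved Theorem 1 when $\{\|g\|:g\in G\}$ is discrete and closed, which implies our hypothesis. Their exponent is $\min\{\alpha_0(m),\alpha\}/(8(m+2))$. They extend Reifenberg's epiperimetric inequality [Rei] to Hilbert space, and combine it with polyhedral approximation, a quantitative form of Preiss's moment computations [Pre], and a bootstrap to Reifenberg flatness. I know of no other proof in this generality.

In finite dimensions, the regularity of almost minimizers is due to Almgren [Alm] and Bombieri [Bom]. For exact minimizers with integer coefficients in Hilbert space, Ambrosio, De Lellis and Schmidt [ADS] proved partial regularity by making the Lipschitz and harmonic approximations of [SS] independent of the codimension.

The shortest related argument I know is the proof of Allard's theorem [All] by De Philippis, Gasparetto and Schulze [DGS], for bounded mean curvature in $\mathbb R^n$. It combines weighted monotonicity, a partial Harnack inequality, varifold compactness, and a viscosity argument showing that blow-ups are harmonic. It does not cover Theorem 1, since $X$ need not be locally compact and almost minimizers need not have a mean curvature.

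### What is new

The main contribution is the proof, whose key step is the direct improvement of flatness in Section 3. Of the four ingredients of [DGS] just listed, only weighted monotonicity remains. All estimates are independent of $\dim X$. The chain structure is used only to derive a first variation inequality, and no result of [DZ] is used.

The weaker hypothesis on $G$ and the better exponent come at no extra cost. For $\alpha<2$ the exponent $\gamma=\alpha/2$ is optimal, because every compact oriented $C^{1,\gamma}$ submanifold satisfies (1) with $\alpha=2\gamma$ [DZ, Proposition 6.2].

### The underlying statement about measures

A *rectifiable measure* is a finite measure $\mu=\theta\,\mathcal H^m\llcorner M$, where $M\subset X$ is a countably $m$-rectifiable Borel set and $\theta>0$ is a Borel function. We write $S=\operatorname{spt}\mu$. At $\mu$-almost every $x$, the set $M$ has an approximate tangent $m$-plane, and
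$$\lim_{r\to0}\frac{\mu(B(x,r))}{\omega_mr^m}=\theta(x);\tag{2}$$
see [Kir, AK]. Let $P_x$ be the orthogonal projection onto this plane and $P_x^\perp=\mathrm{Id}-P_x$. For a $C^1$ map $Y:X\to X$, put $\operatorname{div}Y(x)=\sum_{i=1}^m\langle DY(x)e_i,e_i\rangle$, where $(e_i)$ is an orthonormal basis of the plane.

Fix $0<\gamma<1$. We call $\mu$ *$\varepsilon$-stationary* if
$$\Big|\int\operatorname{div}Y\,d\mu\Big|\le\varepsilon r^\gamma\operatorname{Lip}(Y)\,\mu(B(a,r))\tag{3}$$
whenever $|a|<1$, $0<r\le1$, and $Y$ is a Lipschitz $C^1$ field vanishing outside $B(a,r)$.

**Theorem 2.** *For all sufficiently small $\varepsilon>0$, depending only on $m$ and $\gamma$, the following holds. Let $\mu$ be an $\varepsilon$-stationary rectifiable measure with $0\in S$ and $\theta\ge1$ $\mu$-a.e. in $B(0,1)$. Assume*
$$\mu(B(0,r))\le(1+\varepsilon)\omega_mr^m\qquad\text{for }0<r\le2 .$$
*Then, near $0$, the set $S$ is the graph of a $C^{1,\gamma}$ map over an open disc in an $m$-plane.*

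This is a theorem of Allard type. In $\mathbb R^n$, Bourni and Volkmann [BV] proved a similar one by Allard's method, under a stronger form of (3).

Sections 2–4 prove Theorem 2, and Section 5 deduces Theorem 1. Throughout, $C$ denotes constants depending only on $m$ and $\gamma$, and never on $\varepsilon$. We decrease $\varepsilon$ finitely many times in terms of these constants.

## 2. The monotonicity identity

For $z\in X$ put
$$\psi(z)=\tfrac c8(1-|z|^2)_+^4,\qquad\varphi(z)=c(1-|z|^2)_+^3,\qquad\chi(z)=6c(1-|z|^2)_+^2,$$
where $c=c(m)$ is chosen so that $\varphi$ has integral $1$ over an $m$-plane through $0$. Then
$$\nabla\psi=-\varphi z,\qquad\nabla\varphi=-\chi z.$$
The function $\varphi$ is $C^2$, and its first two derivatives have operator norm at most $C$.

For an affine function $h:X\to\mathbb R$ (always continuous), and with $z=(x-a)/r$, define
$$I_h(a,r)=r^{-m}\!\int h(x)\varphi(z)\,d\mu(x),\qquad E_h(a,r)=r^{-m}\!\int h(x)\chi(z)|P_x^\perp z|^2\,d\mu(x).$$
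Write $\Theta=I_1$ and $E=E_1\ge0$. By the layer cake formula, $\Theta(a,r)$ is a weighted average of the ratios $\mu(B(a,t))/(\omega_mt^m)$ over $0<t<r$. In particular, $\Theta(a,r)\to\theta(a)$ as $r\to0$ wherever (2) holds. Differentiation under the integral gives
$$r\,\partial_rI_h(a,r)=r^{-m}\!\int h\,\big(\chi(z)|z|^2-m\varphi(z)\big)\,d\mu.\tag{4}$$

The next lemma is a smooth form of the classical weighted monotonicity identity; compare [MS] and [DGS]. It is our only use of (3).

**Lemma 3.** *If $\mu$ is $\varepsilon$-stationary, $|a|<1$ and $0<r\le1$, then*
$$|r\,\partial_rI_h(a,r)-E_h(a,r)|\le C\varepsilon r^\gamma\big(|h(a)|+r|\nabla h|\big)\,r^{-m}\mu(B(a,r)).$$

*Proof.* The field
$$Y(x)=r\,h(x)\varphi(z)\,z+r^2\psi(z)\nabla h$$
vanishes outside $B(a,r)$ and has $\operatorname{Lip}Y\le C(|h(a)|+r|\nabla h|)$. In its divergence, the two terms $\pm r\varphi(z)\langle P_xz,\nabla h\rangle$ cancel, leaving
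$$\operatorname{div}Y=h\,\big(m\varphi(z)-\chi(z)|P_xz|^2\big).$$
By (4), $r\,\partial_rI_h-E_h=-r^{-m}\int\operatorname{div}Y\,d\mu$. Now apply (3). ∎

**Lemma 4.** *Let $\mu$ be $\varepsilon$-stationary, with $\varepsilon$ small in terms of $m$ and $\gamma$, and let $\theta\ge1$ $\mu$-a.e. in $B(0,1)$. Put $N=\mu(B(0,2))$. For $|a|<1$ and $0<s\le r\le1$:*

(a) $\mu(B(a,r))\le CNr^m$;

(b) $\displaystyle0\le\int_s^rE(a,t)\,\frac{dt}t\le\Theta(a,r)-\Theta(a,s)+CN\varepsilon r^\gamma$;

(c) $\Theta(a,r)\ge1-CN\varepsilon r^\gamma$ *if $a\in S$.*

*Proof.* Fix $a$ and $s$, and let $Q=\sup_{s\le t\le1}t^{-m}\mu(B(a,t))$, which is finite. Integrating Lemma 3 with $h=1$ gives
$$0\le\int_t^rE(a,\tau)\,\frac{d\tau}\tau\le\Theta(a,r)-\Theta(a,t)+CQ\varepsilon r^\gamma\qquad(s\le t\le r\le1).\tag{5}$$
Taking $r=1$, we get $\Theta(a,t)\le CN+CQ\varepsilon$ for $s\le t\le1$.

The quantity $t^{-m}\mu(B(a,t))$ is at most $C\Theta(a,2t)$ when $t\le\frac12$, and at most $2^mN$ when $\frac12\le t\le1$. Hence $Q\le CN+C\varepsilon Q$, and so $Q\le CN$ for small $\varepsilon$. This proves (a), and (5) becomes (b).

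Letting $s\to0$ in (b) gives (c) for $\mu$-almost every $a$ in the open unit ball. Such points are dense in the part of $S$ in that ball, and $\Theta(\cdot,r)$ is continuous. This proves (c). ∎

## 3. Improvement of flatness

In this section and the next, $\mu$ satisfies the hypotheses of Theorem 2. Thus $N\le C$ and $\Theta(0,1)\le1+\varepsilon$. The function $\Theta(\cdot,1)$ is $C$-Lipschitz on the unit ball, so $\Theta(a,1)\le1+C\varepsilon$ for $|a|\le\varepsilon$. Lemma 4(b) and (c) now give
$$|\Theta(a,r)-1|\le C\varepsilon,\qquad\int_0^1E(a,t)\,\frac{dt}t\le C\varepsilon\qquad(a\in S,\ |a|\le\varepsilon,\ 0<r\le1).\tag{6}$$

For a bounded linear operator $L:X\to X$, put
$$\beta(L,a,r)=r^{-1}\sup\{|L(x-a)|:x\in S\cap B(a,r)\}.$$
When $L$ is the projection normal to a plane, this is the usual flatness. Allowing arbitrary $L$ will spare us from rotating planes.

**Lemma 5 (mean value property).** *If $b\in S$, $|b|\le\varepsilon$ and $0<r\le1$, then*
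$$\Big|r^{-m}\!\int L(x-b)\,\varphi\Big(\frac{x-b}r\Big)\,d\mu(x)\Big|\le C\varepsilon r\big(\beta(L,b,r)+r^\gamma\|L\|\big).$$

*Proof.* Let $e$ be a unit vector and $h(x)=\langle e,L(x-b)\rangle$. Then $h(b)=0$, $|\nabla h|\le\|L\|$, and $|h|\le r\beta(L,b,r)$ on $S\cap B(b,r)$. By Lemmas 3 and 4(a), for $0<t\le r$,
$$|t\,\partial_tI_h(b,t)|\le r\beta(L,b,r)\,E(b,t)+C\varepsilon t^{1+\gamma}\|L\|.$$
Also $|I_h(b,t)|\le Ct\|L\|\to0$ as $t\to0$. Integrate against $dt/t$ over $(0,r)$, use (6), and take the supremum over $e$. ∎

The gain is the small factor $\varepsilon$ in front of $\beta$. To exploit it, set
$$\eta=\sqrt\varepsilon,$$
and assume $\eta^\gamma\le\frac12$. Define the second moment operator
$$A(a,r)v=r^{-m}\!\int\chi(z)\langle z,v\rangle\,z\,d\mu(x),\qquad z=\frac{x-a}r .$$

**Lemma 6 (improvement of flatness).** *Let $a\in S$ and $r>0$ with $|a|+r\le\varepsilon$, and let $A=A(a,r/2)$. For every bounded linear $L:X\to X$,*
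$$\|LA\|\le C\beta(L,a,r),\qquad\beta(L-LA,a,\eta r)\le C\eta\big(\beta(L,a,r)+r^\gamma\|L\|\big).$$

*Proof.* Write $s=r/2$ and $\beta=\beta(L,a,r)$, and consider the mollification
$$F(y)=s^{-m}\!\int L(x-a)\,\varphi\Big(\frac{x-y}s\Big)\,d\mu(x).$$
For $y\in B(a,s)$, only points $x\in S\cap B(a,r)$ contribute, and there $|L(x-a)|\le r\beta$. Differentiating the kernel and using Lemma 4(a), we get
$$DF(a)=LA,\qquad\|DF\|\le C\beta\quad\text{and}\quad\|D^2F\|\le C\beta/r\quad\text{on }B(a,s).$$
This proves the first assertion.

For $b\in S\cap B(a,s)$ we have
$$F(b)=\Theta(b,s)\,L(b-a)+s^{-m}\!\int L(x-b)\,\varphi\Big(\frac{x-b}s\Big)\,d\mu(x).$$
Here $|b|\le\varepsilon$, $|L(b-a)|\le r\beta$ and $\beta(L,b,s)\le4\beta$. So (6) and Lemma 5 give
$$|F(b)-L(b-a)|\le C\varepsilon r(\beta+r^\gamma\|L\|).\tag{7}$$

Now let $b\in S\cap B(a,\eta r)$. Using (7) at $b$ and at $a$, together with Taylor's formula, we obtain
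$$\begin{aligned}|(L-LA)(b-a)|&\le|L(b-a)-F(b)|+|F(a)|+|F(b)-F(a)-DF(a)(b-a)|\\&\le C\varepsilon r(\beta+r^\gamma\|L\|)+C\eta^2r\beta.\end{aligned}$$
Divide by $\eta r$ and recall that $\varepsilon=\eta^2$. ∎

## 4. Proof of Theorem 2

**Step 1: an initial plane.** As in [Pre] and [DZ], we choose the plane from second moments. By (4),
$$\operatorname{tr}A(0,s)=m\Theta(0,s)+s\,\partial_s\Theta(0,s).$$
By (6) and the mean value theorem, some $s\in(\varepsilon/4,\varepsilon/2)$ satisfies $|s\,\partial_s\Theta(0,s)|\le C\varepsilon$. For this $s$, the operator $A=A(0,s)$ is self-adjoint and nonnegative, with trace at most $m+\frac12$. It therefore has an orthonormal basis of eigenvectors.

Let $W$ be spanned by $m$ of these with the largest eigenvalues. Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $W$ and $W^\perp$. Every remaining eigenvalue is at most $(m+\frac12)/(m+1)$, so
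$$|\pi^\perp x|\le(2m+2)\,|x-Ax|\qquad(x\in X).$$

Apply Lemma 6 with $L=\mathrm{Id}$, $a=0$ and $r=2s$, noting that $\beta(\mathrm{Id},0,r)\le1$. With $r_0=\eta s$, this gives $\beta(\pi^\perp,0,2r_0)\le C\eta$. Hence
$$\beta(\pi^\perp,a,r_0)\le C\eta\le\eta^\gamma\qquad\text{for all }a\in S\cap B(0,r_0).\tag{8}$$

**Step 2: iteration.** Fix $a\in S\cap B(0,r_0)$, so that $|a|+r_0\le\varepsilon$. Put $r_k=\eta^kr_0$, and note that $r_k\le\eta^{k+1}$. Define operators $L_k:X\to W^\perp$ by
$$L_0=\pi^\perp,\qquad L_{k+1}=L_k-L_kA(a,r_k/2).$$
We claim that
$$\beta(L_k,a,r_k)\le\eta^{(k+1)\gamma}\qquad(k\ge0).\tag{9}$$
The case $k=0$ is (8). Suppose (9) holds up to index $k$. The first part of Lemma 6 gives $\|L_{j+1}-L_j\|\le C\eta^{(j+1)\gamma}$ for $j\le k$, so $\|L_k\|\le1+C\eta^\gamma\le2$. The second part gives
$$\beta(L_{k+1},a,r_{k+1})\le3C\eta\cdot\eta^{(k+1)\gamma}\le\eta^{(k+2)\gamma},$$
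provided $3C\eta^{1-\gamma}\le1$. This proves (9).

Consequently $L_k$ converges to an operator $L^a:X\to W^\perp$, with $\|L^a-L_k\|\le C\eta^{(k+1)\gamma}$. If $x\in S$ and $r_{k+1}<|x-a|\le r_k$, then (9) gives $|L^a(x-a)|\le C\eta^{(k+1)\gamma}r_k$. Thus, with $K=C\eta^{-1}r_0^{-\gamma}$,
$$\|L^a-\pi^\perp\|\le C\eta^\gamma,\qquad|L^a(x-a)|\le K|x-a|^{1+\gamma}\quad\text{for }x\in S\cap B(a,r_0).\tag{10}$$

**Step 3: $S$ is a graph over a full disc.** Choose $0<\rho\le r_0/2$ with $K(2\rho)^\gamma\le\eta^\gamma$, and let $\Sigma=S\cap B(0,\rho)$. For $a,x\in\Sigma$, (10) gives $|\pi^\perp(x-a)|\le C\eta^\gamma|x-a|$. Hence
$$|x-a|\le\lambda|\pi(x-a)|,\qquad\lambda=1+C\eta^\gamma\le2.$$
So $\Sigma$ is the graph of a map $u:\Sigma'\to W^\perp$, where $\Sigma'=\pi(\Sigma)$. The set $\Sigma'$ contains $0$. It is closed, because $\Sigma$ is complete and $\pi|_\Sigma$ is bi-Lipschitz.

We show that $\Sigma'$ contains every $w\in W$ with $|w|<\rho/4$, by the usual touching ball argument (cf. [Sim, Chapter 5]). Suppose $w\notin\Sigma'$, and let $p=\pi a$, with $a\in\Sigma$, be a point of $\Sigma'$ nearest to $w$. Then $|a|\le2|p|\le4|w|<\rho$.

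The set $\Sigma'$ misses an open ball of $W$ that has $p$ on its boundary. Therefore
$$\mathcal H^m(\Sigma'\cap B(p,r))\le\big(\tfrac12+o(1)\big)\omega_mr^m\qquad\text{as }r\to0.$$
For small $r$, the set $S\cap B(a,r)$ lies in a $\lambda$-Lipschitz image of $\Sigma'\cap B(p,r)$. By (6), $\theta\le1+C\varepsilon$ $\mu$-a.e. on $\Sigma$. Hence
$$\limsup_{r\to0}\Theta(a,r)\le\limsup_{r\to0}\frac{\mu(B(a,r))}{\omega_mr^m}\le\tfrac12(1+C\varepsilon)\lambda^m\le\tfrac34 .$$
This contradicts (6).

**Step 4: the graph is $C^{1,\gamma}$.** Let $a=p+u(p)\in\Sigma$. By (10), the restriction $L^a:W^\perp\to W^\perp$ has an inverse $H$ with $\|H\|\le2$. Put $\ell_p=-HL^a|_W$. For $x=q+u(q)\in\Sigma$,
$$|u(q)-u(p)-\ell_p(q-p)|=|HL^a(x-a)|\le8K|q-p|^{1+\gamma}.\tag{11}$$
Thus $u$ is differentiable on $\{|p|<\rho/4\}$, with $Du(p)=\ell_p$.

Let $p,q,v\in W$ with $|p|,|q|<\rho/12$ and $|v|=|p-q|$. Applying (11) to the pairs $(p,q)$, $(q,q+v)$ and $(p,q+v)$ gives $|(\ell_p-\ell_q)v|\le48K|v|^{1+\gamma}$. Hence
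$$\|Du(p)-Du(q)\|\le48K|p-q|^\gamma.$$
In the open set $\{x:|x|<\rho,\ |\pi x|<\rho/12\}$, the support $S$ is therefore a $C^{1,\gamma}$ graph over the disc $\{|p|<\rho/12\}$. ∎

## 5. Proof of Theorem 1

We use the following basic properties of rectifiable $G$ chains, from [DH, Sections 3 and 5]. The area formula is that of [Kir, AK].

* **(G1)** The measure $\|T\|(B)=\mathbf M(T\llcorner B)$ is rectifiable, with support $\operatorname{spt}T$. Its multiplicity $\theta(x)$ is the norm of the nonzero coefficient of $T$ at $x$.
* **(G2)** Let $f:X\to X$ be bi-Lipschitz and $C^1$. The push-forward $f_\#$ is additive on rectifiable chains, commutes with $\partial$, and fixes rectifiable chains carried by $\{x:f(x)=x\}$. For a Borel set $B$, the chain $f_\#(T\llcorner B)$ is carried by $f(B)$ and has mass $\int_BJf\,d\|T\|$, where $Jf$ is the tangential Jacobian.
* **(G3)** For almost every $s<\operatorname{dist}(a,\operatorname{spt}\partial T)$, the boundary $\partial(T\llcorner B(a,s))$ is a rectifiable chain carried by the sphere $\{|x-a|=s\}$, namely the slice of $T$.

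**Lemma 7.** *Let $T$, $V$ and $\gamma$ be as in Theorem 1. Let $a\in V$ and $0<r<\min\{1,\delta,\operatorname{dist}(a,\operatorname{spt}\partial T)\}$. Every Lipschitz $C^1$ field $Y$ vanishing outside $B=B(a,r)$ satisfies*
$$\Big|\int\operatorname{div}Y\,d\|T\|\Big|\le C(1+\Lambda)\,r^\gamma\operatorname{Lip}(Y)\,\|T\|(B).$$

*Proof.* We may assume $\operatorname{Lip}Y=1$. Let $t=\pm r^\gamma/2$ and $f=\mathrm{Id}+tY$. The map $f$ is bi-Lipschitz and is the identity outside $B$. Being injective, it maps $B$ into $B$. So
$$Z=f_\#(T\llcorner B)-T\llcorner B$$
is supported in $B$. Choose $s>r$ as in (G3). By (G2), $Z$ is unchanged if $B$ is replaced by $B(a,s)$, and $f_\#$ fixes $\partial(T\llcorner B(a,s))$. Hence $\partial Z=0$, and (1) gives
$$\int_BJf\,d\|T\|\ge\frac{\|T\|(B)}{1+\Lambda r^\alpha}\ge(1-\Lambda r^{2\gamma})\,\|T\|(B).$$

With $(e_i)$ an orthonormal basis of the tangent plane,
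$$(Jf)^2=\det\big(\langle e_i+tDYe_i,\ e_j+tDYe_j\rangle\big)_{i,j\le m}\le1+2t\operatorname{div}Y+Ct^2.$$
So $Jf\le\frac12(1+(Jf)^2)\le1+t\operatorname{div}Y+Ct^2$. It follows that
$$-t\int\operatorname{div}Y\,d\|T\|\le(\Lambda+C)\,r^{2\gamma}\,\|T\|(B)$$
for both signs of $t$. Divide by $|t|$. ∎

Fix $\varepsilon>0$ for which Theorem 2 and Lemma 4 hold. For $a\in V$ and $\theta_0,R>0$, consider the rescaled measure
$$\mu_{a,R}=\theta_0^{-1}R^{-m}\,\|T\|(a+R\,\cdot\,).$$
It is rectifiable, with multiplicity $\theta(a+Rx)/\theta_0$ at $x$. By Lemma 7, it is $\varepsilon$-stationary for all sufficiently small $R$.

**$U$ is dense.** Let $O\subset V$ be an open set meeting $\operatorname{spt}T$. Let $\theta_0$ be the essential infimum of $\theta$ on $O$ with respect to $\|T\|$. The hypothesis on $G$ gives $\theta_0>0$.

The points $a\in O\cap\operatorname{spt}T$ at which (2) holds and $\theta(a)<(1+\varepsilon)\theta_0$ form a set of positive $\|T\|$ measure. At every such point, $\mu_{a,R}$ satisfies all the hypotheses of Theorem 2 for small $R$, so $a\in U$. Thus $U$ meets $O$.

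**The case $\|g\|=1$.** Here $\theta\equiv1$, and the preceding argument with $O=V$ and $\theta_0=1$ shows that $\|T\|(V\setminus U)=0$.

At every $a\in\operatorname{spt}T\cap V$, Lemma 4(c) applied to $\mu_{a,R}$ gives $\liminf_{r\to0}\Theta(0,r)\ge1$. Since $\Theta$ is an average of density ratios,
$$\limsup_{r\to0}\frac{\|T\|(B(a,r))}{\omega_mr^m}\ge1.$$
A finite Borel measure on a metric space dominates $\mathcal H^m$ on any Borel set where its upper $m$-density is at least $1$ [Fed, 2.10.19(3)]. Therefore
$$\mathcal H^m(\operatorname{spt}T\cap V\setminus U)\le\|T\|(V\setminus U)=0.$$
This proves Theorem 1. ∎
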